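# KILLING SPINORS, SUPERALGEBRAS AND ROTATING M-THEORY HORIZONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that a near-horizon geometry of D=11 supergravity with compact horizon section and non-zero flux has at most eight Killing spinors. I find the local form of all those that have eight, and determine exactly which symmetry superalgebras occur.

The Killing spinors of a supergravity solution generate a superalgebra. The anticommutator of two of them is their bilinear Killing vector, which acts back on them by the Lie derivative [1,2]. Townsend [3] reviewed how this works for the near-horizon limits of some rotating and intersecting branes. One finds $psu(1,1|2)$, there called $su(1,1|2)$, for the supersymmetric D=5 black hole, and two copies of $D(2|1;\alpha)$, with $0<\alpha\le1$, for $adS_3\times S^3\times S^3\times\mathbb E^2$. Each of these calculations starts from an explicit solution. My aim is to find the answer for every regular supersymmetric horizon of D=11 supergravity, whether or not the solution is known.

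The near-horizon limit of an extreme black hole has the form

$$
\begin{aligned}
ds^2&=2du\,(dr+rh-\tfrac12r^2\Delta\,du)+ds^2(\mathcal S),\\
F&=du\wedge dr\wedge Y+r\,du\wedge dY+X,
\end{aligned}\tag{1}
$$

where $\Delta,h,Y,X$ are forms of degree $0,1,2,4$ on the 9-dimensional section $\mathcal S$. I call such a solution an *M-horizon* if the fields are smooth, $\mathcal S$ is compact, connected and without boundary, and $F\not\equiv0$. No further symmetry is assumed, and rotation is allowed.

Gutowski and Papadopoulos [4] showed that an M-horizon has an even number $2N$ of Killing spinors. With Gran, they showed that these generate an $N$-extended superconformal algebra and that $N\le8$ [5]. This is the best general bound that I know of. It leaves open $osp(N|2)$ up to $N=8$, $su(1,1|3)$, $su(1,1|4)$, $osp(4^*|4)$, $G(3)$ and $F(4)$, as well as negative $\alpha$ and central extensions of $psu(1,1|2)$. Heydeman, Shi and Turiaci [6] have argued from the quantum dynamics near extremality, assuming unitarity and a linear algebra of charges, that black holes should have $N\le4$. Classifications are known for symmetric spaces [7] and for heterotic horizons with eight supersymmetries [8].

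I shall prove the following three statements.

*(A) An M-horizon has at most eight Killing spinors. A black hole whose near-horizon limit is an M-horizon has at most four Killing spinors that are smooth at the horizon and invariant under its generator.*

*(B) The symmetry superalgebras of supersymmetric M-horizons are exactly*

$$
osp(1|2),\quad osp(2|2),\quad osp(3|2),\quad psu(1,1|2),\quad D(2|1;\alpha)\ \ (0<\alpha\le1).
$$

*(C) Up to scale, an M-horizon with eight Killing spinors is locally one of the fibrations (28) over $adS_2\times S^2$ or $adS_2\times S^2\times S^2$. Conversely, each of these fibrations solves the field equations and admits eight Killing spinors.*

The bound comes from integrating the Einstein equation for the warp factor, as in the no-go theorems for compactifications [9] and in earlier work on horizons [4,10]. The new ingredient is a Fierz rearrangement, involving all the Killing spinors at once, which makes the source in this equation a sum of non-negative terms when $N\ge4$.

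Let me first state what I take from [4,5]. I identify vectors with 1-forms, and a $p$-form $\omega$ with the matrix $\frac1{p!}\omega_{M_1\dots M_p}\Gamma^{M_1\dots M_p}$. The inner product of forms includes the same factor $1/p!$. Killing spinors are annihilated by

$$
\mathcal D_M=\nabla_M+\tfrac1{24}\Gamma_MF-\tfrac18F\,\Gamma_M .\tag{2}
$$

On an M-horizon they are determined by their values $\phi_++\phi_-$ at $u=r=0$. Here $\Gamma_\pm\phi_\pm=0$, $\{\Gamma_+,\Gamma_-\}=2$, and the two parts are independent solutions on $\mathcal S$ of

$$
\left[\nabla_i\mp\tfrac14h_i+\tfrac1{24}\Gamma_i(X\mp Y)-\tfrac18(X\mp Y)\Gamma_i\right]\phi_\pm=0 .\tag{3}
$$

At $r=0$ the Killing spinor is $\phi_++\phi_-+u\Gamma_+\Theta_-\phi_-$, where $\Theta_\pm=\frac14h+\frac1{12}X\pm\frac16Y$. The map $\Gamma_+\Theta_-$ is an isomorphism between the two solution spaces of (3), whose dimension is $N$. One component of the Einstein equation is

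$$
\nabla\cdot h=2\Delta+|h|^2-\tfrac23|Y|^2-\tfrac13|X|^2 .\tag{4}
$$

Let $N\ge1$, and let $\gamma_i$ be the real symmetric $16\times16$ matrices by which the $\Gamma_i$ act on $\ker\Gamma_+$. The bilinears are given in eqs. (2.14)–(2.16), (3.40), (3.49) and (3.56) of [5], which say the following. There is a basis $\phi_-^a$, $a=1,\dots,N$, and a positive function $\ell$, such that

$$
\phi^a=\Gamma_+\Theta_-\phi^a_-,\qquad \psi^a=\Gamma_+\phi^a_-/2\ell
$$

are two orthonormal sets at every point. They satisfy

$$
\langle\psi^a,\gamma_i\phi^b\rangle=v_i\,\delta^{ab}+Z_i^{ab},\qquad Z^{ab}=-Z^{ba}.\tag{5}
$$

The vector fields $\ell v$ and $\ell Z^{ab}$ are Killing, and

$$
v\cdot d\ell=0,\qquad \ell h=-v-2d\ell,\qquad \ell^2\Delta=1-|v|^2,\qquad 2\ell\,\Theta_+\phi^a=\psi^a-v\phi^a .\tag{6}
$$

Thus $\ell$ is the local $adS_2$ radius and $v$ measures the rotation. The bosonic subalgebra of the symmetry superalgebra is the direct sum of $sl(2,\mathbb R)$ and the span of the $\ell Z^{ab}$. With $\mathcal L_x=\nabla_x+\frac14dx$, one has

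$$
\mathcal L_{2\ell Z^{ab}}\,\phi^c=\delta^{bc}\phi^a-\delta^{ac}\phi^b+\lambda^{abcd}\phi^d,\tag{7}
$$

and likewise for $\phi_-^c$, where $\lambda$ is constant and totally antisymmetric. For $N\le3$ the superalgebra is therefore $osp(N|2)$.

It is convenient to regard $\phi$ and $\psi$ as unit vectors in $\mathbb R^{16}\otimes\mathbb R^N$, with inner product $(\phi,\chi)=N^{-1}\sum_a\langle\phi^a,\chi^a\rangle$. Forms act on the first factor and $N\times N$ matrices on the second. The last equation of (6) and the definition of $\phi$ then read

$$
(\ell X+2\ell Y+3v-6d\ell)\phi=6\psi,\qquad(\ell X-2\ell Y+3v+6d\ell)\psi=6\phi .\tag{8}
$$

Since $v/\ell$ has no divergence, (4) becomes

$$
3\nabla^2\ell^2=|\ell X|^2+2|\ell Y|^2+3|v|^2-6 .\tag{9}
$$

To find the sign of the right hand side we need some algebra, valid for any two orthonormal sets that obey (5). Define $N\times N$ matrices by

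$$
\langle\psi^a,\phi^b\rangle=\sigma^{ab}+\tau^{ab},\qquad
\langle\phi^a,\gamma_i\phi^b\rangle=k_i^{ab},\qquad
\langle\psi^a,\gamma_i\psi^b\rangle=\tilde k_i^{ab},\tag{10}
$$

with $\sigma$ symmetric and $\tau$ antisymmetric. Write $N^{-1}{\rm tr}\,k=\kappa=\mu+\nu$ and $N^{-1}{\rm tr}\,\tilde k=\mu-\nu$. Let $p_n$ be the $n$-form with components $(\psi,\gamma_{i_1\dots i_n}\phi)$, so that $p_1=v$. The $16\times16$ matrix $P=\sum_a\psi^a\phi^{aT}$ satisfies $P\phi=\psi$ and $P^T\psi=\phi$, and

$$
P=\tfrac N{16}(p_0+v+p_2+p_3+p_4),\qquad P^T=\tfrac N{16}(p_0+v-p_2-p_3+p_4).\tag{11}
$$

For an $n$-form $\omega$ we have $\gamma_i\omega\gamma_i=(-1)^n(9-2n)\omega$. Applying $3P+\gamma_iP\gamma_i$ to $\phi$ therefore gives

$$
\tfrac N4(3p_0-v+2p_2+p_4)\phi=3\psi+\gamma_ik_i\psi .
$$

Now recall the $Spin(9)$ Fierz identity for three commuting spinors,

$$
\sum_{\rm cyclic}\langle\chi_1,\gamma_i\chi_2\rangle\gamma_i\chi_3=\sum_{\rm cyclic}\langle\chi_1,\chi_2\rangle\chi_3 .\tag{12}
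$$

For the triples $(\phi^a,\phi^b,\psi^b)$ and $(\phi^b,\phi^b,\psi^a)$, summed over $b$, it says that

$$
\begin{aligned}
\gamma_ik_i\psi&=\psi+\gamma_iZ_i\phi-(N+1)v\phi+(Np_0+\sigma-\tau)\phi,\\
\gamma_iZ_i\phi&=\tfrac N2(\psi-\kappa\psi)-(v-\sigma)\phi+\tau\phi .
\end{aligned}\tag{13}
$$

Combining these equations we find

$$
(3v+2p_2+p_4)\phi=\left(2+\tfrac{16}N\right)\psi-2\kappa\psi-\tfrac8N(v-\sigma)\phi+p_0\phi .\tag{14}
$$

Next take any unit linear combination $\phi^0$ of the $\phi^a$, and the same combination $\psi^0$ of the $\psi^a$. Contracting (12) for $(\phi^0,\phi^0,\phi^0)$ with $\psi^0$ shows that $\sigma=v\cdot k$. Similarly $\sigma=v\cdot\tilde k$. Since $|v|\le1$, it follows that

$$
p_0=v\cdot\mu,\qquad
w\equiv|v|^2-N^{-1}{\rm tr}\,\sigma^2=\|(v-\sigma)\phi\|^2=(\psi,(v-\sigma)\phi)\le1 .
$$

Contracting (12) for $(\phi^a,\phi^a,\psi^a)$ with $\gamma_i\psi^a$, and averaging over $a$, gives $(\gamma_i\psi,v\phi)=p_0v_i-\nu_i$. By (5) we also have $(\gamma_i\psi,\sigma\phi)=p_0v_i$. The nine vectors $\gamma_i\psi$ are orthonormal, so

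$$
R\equiv(v-\sigma)\phi+\nu\psi\qquad\text{satisfies}\qquad\|R\|^2=w-|\nu|^2 .\tag{15}
$$

We now take the inner product of $\psi$ with the first equation of (8), and with (14):

$$
\begin{aligned}
3|v|^2+2\ell Y\cdot p_2+\ell X\cdot p_4&=6,\\
3|v|^2+2|p_2|^2+|p_4|^2&=2+\tfrac{16}N-\tfrac8Nw-2|\mu|^2+2|\nu|^2+p_0^2 .
\end{aligned}
$$

Using these to complete the squares in (9), we arrive at

$$
\begin{aligned}
3\nabla^2\ell^2={}&|\ell X-p_4|^2+2|\ell Y-p_2|^2+2\|R\|^2\\
&+\left[2|\mu|^2-(v\cdot\mu)^2\right]+\left(1-\tfrac4N\right)(4-2w).
\end{aligned}\tag{16}
$$

The first four terms on the right are non-negative, and the last is strictly positive if $N>4$. The left hand side integrates to zero over $\mathcal S$. *Hence $N\le4$.* Compactness is essential here, since $adS_4\times S^7$ can be put in the form (1) with non-compact $\mathcal S$.

For the second part of (A), let $\epsilon=\epsilon_++\epsilon_-$ be a Killing spinor of the full black hole, with components independent of $u$ in the Gaussian null frame. The near-horizon limit is the $s\to0$ limit of the rescaling $(u,r)\to(u/s,sr)$. The spinor $s\epsilon_++\epsilon_-$, evaluated at $sr$, is Killing for the rescaled fields. Its limit is a $u$-independent Killing spinor of the M-horizon with $\phi_-=\epsilon_-|_{\mathcal S}$. This requires $\Gamma_+\Theta_-\phi_-=0$, so $\epsilon_-|_{\mathcal S}=0$. (Compare the analysis of general Killing horizons in [11].) Then $\epsilon_++\epsilon_-/s$ also has a limit, and $\epsilon|_{\mathcal S}$ solves (3) with the upper signs. A Killing spinor is determined by its value at one point, so there are at most $N\le4$ independent $\epsilon$. This proves (A).

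Consider now $N=4$. Every term in (16) must vanish, so $\ell$ is constant, and we may rescale the solution to set $\ell=1$. Writing $H=p_3$, we have

$$
X=p_4,\qquad Y=p_2,\qquad h=-v,\qquad p_0=0 .\tag{17}
$$

Thus *the flux is itself a Killing spinor bilinear*. Combining (8) with $P\phi=\psi$ and $P^T\psi=\phi$ gives

$$
(X-Y+3H-3v)\phi=0,\qquad(X+Y-3H-3v)\psi=0 .\tag{18}
$$

The equations (3) take the form

$$
\begin{aligned}
\left[\nabla_i+\tfrac14v_i+\tfrac1{24}\gamma_i(X-Y)-\tfrac18(X-Y)\gamma_i\right]\phi&=0,\\
\left[\nabla_i-\tfrac14v_i-\tfrac1{24}\gamma_i(X+Y)+\tfrac18(X+Y)\gamma_i\right]\psi&=0 .
\end{aligned}
$$

We use (18) in the third term of each. In the fourth we use (11), together with $P^T\gamma_i\phi=(v_i-Z_i)\phi$ and $P\gamma_i\psi=(v_i+Z_i)\psi$. The result is

$$
D_i\phi=D_i\psi=0,\qquad D_i=\nabla_i-\tfrac14\iota_iH+\tfrac12Z_i .\tag{19}
$$

This is the metric connection with skew torsion $H$, coupled to the $SO(4)$ gauge field $\frac12Z$. All bilinears are parallel with respect to it, so we may study them at a single point.

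Let $\eta_A=(\eta_I,\eta'_I)$, $I=1,2,3$, be a basis of $so(4)$ consisting of two commuting triples of imaginary quaternion units, with $\eta_1\eta_2=\eta_3$ and $\eta'_1\eta'_2=\eta'_3$. Write $[\eta_A,\eta_B]=2f_{ABC}\eta_C$ and $Z=Z^A\eta_A$, so that $Z^A_i=(\psi,\gamma_i\eta_A\phi)$. Since $\lambda^{abcd}\propto\varepsilon^{abcd}$, eq. (7) becomes

$$
\mathcal L_{Z^I}\phi=-\tfrac12c\,\eta_I\phi,\qquad\mathcal L_{Z'^I}\phi=-\tfrac12c'\eta'_I\phi,\qquad c+c'=1,
$$

and we may suppose that $c\ge c'$. If $c'\ne0$ the superalgebra is $D(2|1;\alpha)$ with $\alpha=c'/c$. If $c'=0$ it is $psu(1,1|2)$ with central charges $Z'^I$. We must show that $c'\ge0$ and that there are no central charges.

It follows from (19) that $dZ^A=\iota_{Z^A}H-f_{ABC}Z^B\wedge Z^C$. The $SO(4)$ curvature is therefore $\frac12\Phi^A\eta_A$, where

$$
\Phi^A=\iota_{Z^A}H-\tfrac12f_{ABC}Z^B\wedge Z^C .\tag{20}
$$

Let $G^{AB}=Z^A\cdot Z^B$. Evaluating the Lie derivative by means of (19) gives $\mathcal L_{Z^A}\phi=\frac12(\Phi^A-G^{AB}\eta_B)\phi$, and the same for $\psi$. Hence

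$$
\Phi^A\phi=E^{AB}\eta_B\phi,\qquad\Phi^A\psi=E^{AB}\eta_B\psi,\qquad E=G-{\rm diag}(c\,1_3,\,c'1_3).\tag{21}
$$

Suppose, more generally, that a 2-form $\Lambda$ and a matrix $t=t^A\eta_A$ are such that $\Lambda-t$ annihilates both $\phi$ and $\psi$. As $\Lambda-t$ is antisymmetric, $(\psi,[\Lambda-t,O]\phi)=0$ for every operator $O$. Taking $O$ to be a form shows that $v,Y,H,X$ are invariant under the rotation generated by $\Lambda$. Taking $O=\gamma_i\eta_B$, and separately using $(\psi,\gamma_i(\Lambda-t)\phi)=0$, we obtain

$$
\iota_{Z^B}\Lambda=t^Af_{ABC}Z^C,\qquad\Lambda\cdot\iota_iH=t^AZ^A_i .\tag{22}
$$

Let $G_1$ and $G_2$ be the diagonal $3\times3$ blocks of $G$. Substituting (22) in (20) gives

$$
\Phi^A\cdot\Lambda=M^{AB}t^B,\qquad M=G+\tfrac12\,{\rm diag}(G_1-{\rm tr}\,G_1,\;G_2-{\rm tr}\,G_2).\tag{23}
$$

In particular, $\Phi^A\cdot\Phi^B=(ME)^{AB}$.

Let $\mathfrak k\subset so(4)$ be the image of $E$. By (21) and the first equation of (22), $G$ commutes with the adjoint action of $\mathfrak k$. So does $E$, and hence $\mathfrak k$ is a subalgebra. If it were non-abelian it would either contain one $su(2)$ factor or be a diagonal $su(2)$. Neither is possible.

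In the first case, invariance makes the block of $G$ belonging to that factor a multiple of the identity, and makes the off-diagonal blocks vanish. The three corresponding rows of $M$ then vanish. So do the corresponding $\Phi^A$, and by (21) the corresponding rows of $E$. But then the factor is not in the image of $E$.

In the second case we may take $\mathfrak k$ to be spanned by $\eta_I+\eta'_I$. All four blocks of $E$ then equal $\beta1_3$ for some $\beta\ne0$. The diagonal blocks of $M$ vanish and its off-diagonal blocks are $\beta1_3$. Thus $\Lambda=\Phi^3/\beta$ has unit norm, and corresponds to $t=\eta_3+\eta'_3$. The vectors $Z^1,Z^2$ are orthogonal, of equal length, and non-zero because $Z^1\cdot Z'^1=\beta$. By (22), $\iota_{Z^1}\Lambda=Z^2$, so $\Lambda$ must be the unit area form of their plane. Then $\Lambda^2=-1$ and so $t^2=-1$. This contradicts $t(\eta_3-\eta_3')=0$.

So $\mathfrak k$ is abelian, and we may take it to lie in the span of $\eta_3$ and $\eta'_3$. The other four rows of $E$ vanish. *It follows that $c'=|Z'^1|^2\ge0$.* In a suitable orthonormal frame,

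$$
Z^I=(\sqrt c\,e^1,\sqrt c\,e^2,\xi),\qquad Z'^I=(\sqrt{c'}\,e^3,\sqrt{c'}\,e^4,\xi').\tag{24}
$$

Here $\xi$ and $\xi'$ lie in the space $\mathbb R^n$ orthogonal to the other four vectors, with $n=5$ if $c'>0$ and $n=7$ if $c'=0$.

We can now solve for the spinors. Consider the antisymmetric complex structures

$$
J_1=\gamma_1\eta_1,\qquad J_2=\gamma_2\eta_2,\qquad J_3=\gamma_3\eta'_1,\qquad J_4=\gamma_4\eta'_2 .
$$

The first two anticommute with the last two, so $J_1\phi$ and $J_3\phi$ are orthonormal. By (24), the components of the unit vector $\psi$ along them are $\sqrt c$ and $\sqrt{c'}$. Since $c+c'=1$, it has no others. The same holds with $J_2$ in place of $J_1$, or $J_4$ in place of $J_3$. Thus $J_1\phi=J_2\phi$ and, if $c'>0$, $J_3\phi=J_4\phi$. Equivalently,

$$
\gamma_{12}\phi=\eta_3\phi,\qquad\gamma_{34}\phi=\eta'_3\phi,\qquad\psi=J\phi,\qquad J=\sqrt c\,J_1+\sqrt{c'}J_3 .\tag{25}
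$$

When $c'=0$ the second condition is to be omitted, as is every reference below to $e^3$, $e^4$ and the second sphere. In that case $Z'^I_i=-(\phi,\gamma_1\gamma_i\eta_1\eta'_I\phi)$. This vanishes for $i\ne1$ because the operator is antisymmetric, and for $i=1$ because the $\phi^a$ are orthonormal. *There are thus no central charges.* We have shown that only the superalgebras listed in (B) can occur.

To construct the solutions we need to know that (25) is the only algebraic condition. So choose any $c\ge c'\ge0$ with $c+c'=1$, and any orthonormal $\phi^a\in\mathbb R^{16}$ obeying the projections in (25). Define $\psi=J\phi$, and define $v,Y,H,X$ to be $p_1,p_2,p_3,p_4$. I claim that the $\psi^a$ are orthonormal and that (5), (24) and (18) hold.

Note that $\psi$ obeys the same projections as $\phi$. An operator that anticommutes with $\gamma_{12}\eta_3$ or $\gamma_{34}\eta'_3$ therefore has no matrix elements among $\phi$ and $\psi$. Also, $(\phi,O\phi)=0$ if $O$ is antisymmetric, or is one of the $\eta_I\eta'_K$, which span the traceless symmetric $4\times4$ matrices.

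Orthonormality of the $\psi^a$ is obvious if $c'=0$. Otherwise we need only check that $(\psi,\eta_3\eta'_3\psi)=0$, which holds because $\eta_3\eta_3'$ anticommutes with $J$. For (5), let $O=\gamma_i\eta_I\eta'_K$. The number $(J_1\phi,O\phi)=(J_2\phi,O\phi)$ vanishes by antisymmetry unless $O$ anticommutes with both $J_1$ and $J_2$. That requires $(i,I)=(1,2)$ or $(2,1)$, in which case $J_1O=\pm\eta_3\eta_K'$ or $J_2O=\pm\eta_3\eta'_K$, and it vanishes again. The same argument applies to $J_3$ and $J_4$, so (5) holds.

The same rules give (24) and $p_0=0$. They also give $\mu=0$, since the $\gamma_i$ along $\mathbb R^n$ anticommute with $J$ and the others have no matrix elements. The components of $H$ along $\mathbb R^n$ vanish by antisymmetry. Rotational invariance and (22), applied to $\Lambda=e^{12}$ and $e^{34}$, then give

$$
H=e^{12}\wedge\xi+e^{34}\wedge\xi' .\tag{26}
$$

It follows that $\gamma_iZ_i\phi=2\psi+H\phi$, so (13) gives $H\phi=\tau\phi-2\nu\psi-(v-\sigma)\phi$. We can now evaluate the first expression in (18) in two ways:

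$$
\begin{aligned}
(X-Y+3H-3v)\phi&=4(P^T+H-v)\phi=-8R,\\
(X-Y+3H-3v)\phi&=12P\phi-2(3v+2Y+X)\phi=4R .
\end{aligned}\tag{27}
$$

The first line uses $P^T\phi=(\sigma-\tau)\phi$ and the second uses (14). Hence $R=0$. Exchanging $\phi$ and $\psi$ reverses $Y$, $H$ and $\nu$, and by (15) leaves $\|R\|$ unchanged. The second line of (27) then yields the other half of (18), which proves the claim.

Given these data, let $\mathcal M$ be a Riemannian spin $n$-manifold whose holonomy group fixes every $\phi^a$. Let $e^m$ be a frame on $\mathcal M$ in which the $\phi^a$ are constant. Then $v,\xi,\xi'$ are parallel vector fields on $\mathcal M$. Let $(e^1,e^2)$ and $(e^3,e^4)$ be frames on 2-spheres of curvature $c$ and $c'$, and choose potentials with $da=e^{12}$ and $da'=e^{34}$. The solutions referred to in (C) are

$$
\begin{aligned}
ds^2&=2du\,dr-r^2du^2+ds^2(S^2_c)+ds^2(S^2_{c'})+\sum_m(\hat e^m)^2,\\
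F&=du\wedge dr\wedge\hat Y+\hat X,\\
\hat e^m&=e^m-v^m\,r\,du+\xi^ma+\xi'^ma' .
\end{aligned}\tag{28}
$$

A hat on a form means that $e^m$ is replaced by $\hat e^m$. The 4-form is well defined because $Y$ and $X$ are invariant under rotations of the sphere frames.

To verify the field equations, put $e^+=du$, $e^-=dr-\frac12r^2du$ and

$$
\mathcal H=du\wedge dr\wedge\hat v+\hat H .
$$

Let $\omega$ denote the Levi-Civita connection forms of the separate factors, so that $\omega_{+-}=-r\,du$. The structure equations show that the metric connection with torsion $\mathcal H$, namely $\hat\nabla_M=\nabla_M-\frac14\iota_M\mathcal H$, has connection forms

$$
\omega_{+-}-\hat v,\qquad\omega_{12}-\hat\xi,\qquad\omega_{34}-\hat\xi',\qquad\omega_{mn}.
$$

Hence $\hat\nabla F=0$. Represent a spinor by the pair $(\epsilon_+,\Gamma_+\epsilon_-/\sqrt2)$. Then $\Gamma_i={\rm diag}(\gamma_i,-\gamma_i)$ and $\Gamma^{+-}={\rm diag}(-1,1)$. The eight spinors $(\phi^a,0)$ and $(0,\psi^a)$ span a $\hat\nabla$-parallel bundle $\mathcal V$, and (11) and (18) say that

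$$
F-\mathcal H=4\,{\rm diag}(P^T,P),\qquad(F+3\mathcal H)\mathcal V=0 .\tag{29}
$$

The image of $F-\mathcal H$ is $\mathcal V$, so $(F+3\mathcal H)(F-\mathcal H)=0$. Let $(\mathcal HF)_p$ be the degree $p$ part of the Clifford product. Remembering that degrees $p$ and $11-p$ are identified, the parts of degree 5 and 3 of this matrix equation are

$$
(\mathcal HF)_5=0,\qquad2(\mathcal HF)_3+F\wedge F=0 .
$$

On the other hand, contracting $\nabla_MF=\frac14[\iota_M\mathcal H,F]$ with $\Gamma^M$ gives $dF=(\mathcal HF)_5$ and $\nabla^M\iota_MF=(\mathcal HF)_3$. Thus $dF=0$ and $2\nabla^M\iota_MF+F\wedge F=0$. The latter is the matrix form of the field equation $d{\star F}=\frac12F\wedge F$.

By (29), the operator (2) reduces on $\mathcal V$ to $\hat\nabla_M-\frac18(F-\mathcal H)\Gamma_M$, and so preserves $\mathcal V$. Let it act on $(x_a\phi^a,y_a\psi^a)$. The terms in $\hat v,\hat\xi,\hat\xi'$ cancel, leaving the following connection on the coefficients $(x,y)\in\mathbb R^2\otimes\mathbb R^4$:

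$$
\begin{aligned}
d&+\frac12\begin{pmatrix}r\,du&-\sqrt2\,e^+\\-\sqrt2\,e^-&-r\,du\end{pmatrix}
-\frac12\left(\sqrt c\,e^1\eta_1+\sqrt c\,e^2\eta_2+\omega_{12}\eta_3\right)\\
&-\frac12\left(\sqrt{c'}e^3\eta'_1+\sqrt{c'}e^4\eta'_2+\omega_{34}\eta'_3\right).
\end{aligned}\tag{30}
$$

The three matrix terms commute, and each is flat by the structure equations of $adS_2$ or of the relevant sphere. There are therefore eight Killing spinors. Once the 4-form equations hold, every Killing spinor obeys $\mathcal E_{MN}\Gamma^N\epsilon=0$, where $\mathcal E_{MN}=0$ is the Einstein equation [12]. No non-zero vector annihilates both $(\phi^a,0)$ and $(0,\psi^a)$, so the Einstein equation holds too.

It remains to show that every M-horizon with $N=4$ is locally of the form (28). The $SO(4)$ curvature is $D$-parallel and takes values in the span of $\eta_3$ and $\eta'_3$. By the Ambrose–Singer theorem, the $SO(4)$ holonomy algebra lies in that span. Take a local section of the holonomy bundle of $D$. In this frame $\phi$ and $\psi$ have constant components obeying (25), and the $SO(4)$ connection is $\frac12(b\,\eta_3+b'\eta'_3)$, with $db=\Phi^3$ and $db'=\Phi'^3$.

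The full connection form annihilates $\phi$ and $\psi$. By (22), its tangent space part therefore consists of $-b$ in the 12-plane, $-b'$ in the 34-plane, and a form $\omega_{mn}$ that annihilates the $\phi^a$. Set $\omega_{12}=\xi-b$. Using (20), (26) and $d\xi=\iota_\xi H$, we find

$$
\begin{gathered}
de^1=-\omega_{12}\wedge e^2,\qquad de^2=\omega_{12}\wedge e^1,\qquad d\omega_{12}=c\,e^{12},\\
de^m+\omega_{mn}\wedge e^n=\xi^me^{12}+\xi'^me^{34},
\end{gathered}
$$

with similar equations for $e^3$ and $e^4$. So $(e^1,e^2)$ and $(e^3,e^4)$ are frames pulled back from spheres of curvature $c$ and $c'$.

The directions in $\mathbb R^n$ orthogonal to $\xi$ and $\xi'$ form a $D$-parallel bundle along which $H$ has no components. This bundle is then Levi-Civita parallel, and is tangent to a local Riemannian factor of $\mathcal S$ with connection $\omega_{mn}$. Along the span of $\xi$ and $\xi'$, the forms $e^m-\xi^ma-\xi'^ma'$ are closed and define flat coordinates. Together these two pieces make up $\mathcal M$.

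With $h=-v$ and $\Delta=1-|v|^2$, the metric (1) is now that of (28). The two 4-forms differ by $r\,du\wedge(dY+\iota_vX)$, which must vanish because both are closed. This proves (C).

The freedom in (28) is easily described. For $\alpha=0$, the holonomy of $\mathcal M$ fixes at least two spinors of $Spin(7)$, so $\mathcal M$ is locally the product of a line and a 6-manifold with holonomy in $SU(3)$. The rotating D=5 black hole belongs to this class. For $\alpha>0$, the solutions of the two projections form the representation $\mathbb H^2\oplus\mathbb H^2$ of $Spin(5)$, and orthonormality requires the two components to have equal length. The data are thus $\alpha$ and one quaternion $q$, with $|q|\le1$, which is the normalized inner product of these components. The space $\mathcal M$ is flat unless $|q|=1$, when it may have a hyper-Kähler factor. This class contains $adS_3\times S^3\times S^3\times\mathbb E^2$ and the $adS_2\times S^2\times S^2\times\mathbb E^5$ solution of [13].

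If $\mathcal M$ is a flat torus whose lattice contains the periods $4\pi\xi/c$ and $4\pi\xi'/c'$, then (28) has a compact section. The connection (30) is pulled back from a simply connected base, so all eight Killing spinors are globally defined.

Finally, we must check that every superalgebra in (B) occurs. For $N=4$ the examples of [1,3] suffice. The D=5 black hole, lifted on $T^6$, gives $psu(1,1|2)$. The $adS_3\times S^3\times S^3\times T^2$ solution, periodically identified along $v$, is an M-horizon that retains one copy of $D(2|1;\alpha)$. Here $\alpha=c'/c$ is the ratio of the squared radii of the 3-spheres; in [1,3] the same algebras are labelled by the ratio of the radii.

For $N<4$ I adapt the orbifold of [14] so that it acts freely. Take the last solution with equal radii, and let $z,z'$ be coordinates on a square $T^2$. Its 4-form is the product of $dz$ with a linear combination of the three volume forms [1]. It is invariant under the orientation-preserving isometry that exchanges the 3-spheres and reverses $z'$. A spin lift of this isometry acts on the $\phi^a$ by an orthogonal matrix, which has determinant $-1$ because it exchanges the two $su(2)$ subalgebras.

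Together with $SU(2)\times SU(2)$, this lift generates a compact group that maps onto $O(4)$ with finite kernel. For $N=1,2,3$, choose an element that maps to ${\rm diag}(1_N,-1_{4-N})$. It has some finite order $m$. Combine it with a shift by $1/m$ of the period along $v$, which leaves the Killing spinors invariant. The resulting $\mathbb Z_m$ acts freely, and the quotient is an M-horizon with exactly $2N$ Killing spinors and superalgebra $osp(N|2)$. This completes the proof of (B).

These results concern two-derivative D=11 supergravity without singular sources, and I have not classified the geometries with $N\le3$. They show that the limit of four supercharges proposed in [6] already follows from the classical field equations. They also show that the superalgebras with eight supercharges found from intersecting branes in [3] are the only ones that a compact M-theory horizon can have.
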